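\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}

\def\dbar{\bar\partial}
\def\ddbar{\partial\dbar}
\def\X{{\mathcal X}}
\def\K{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\bu{{\mathbf u}}
\def\bw{{\mathbf w}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Berndtsson's curvature formula]
{A short proof of Berndtsson's curvature formula for direct image bundles.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berndtsson computed the curvature of the direct image of the relative
canonical bundle twisted by a fiberwise positive line bundle. His formula
contains a resolvent of the Laplacian, which accounts for strict positivity.
We give a short proof. The derivative of a holomorphic section is a closed
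form on each fiber. If its $(n,0)$-part is removed by subtracting a suitable
exact form, what remains is precisely the resolvent term, and the formula
follows from Stokes' theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $p:\X\to\Delta$ be a proper holomorphic submersion onto the unit disk,
with fibers $X_t$ of dimension $n\geq1$. Let $\cL$ be a holomorphic line
bundle on $\X$ with a smooth metric $e^{-\phi}$, Chern connection
$\nabla=\nabla'+\dbar$ and curvature $\theta=\ddbar\phi$. We assume that
$\omega=i\theta$ is positive on each fiber, and use it there as K\"ahler
metric. Nothing is assumed about its sign in other directions. By the
theorems of Kodaira and Grauert, the spaces
$$
E_t=H^0(X_t,K_{X_t}+\cL|_{X_t})
$$
are the fibers of a holomorphic vector bundle $E=p_*(K_{\X/\Delta}+\cL)$.
It carries the metric
$$
\|u\|^2=\int_{X_t}|u|^2e^{-\phi}:=\int_{X_t}i^{n^2}u\wedge\bar u\,e^{-\phi}.
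$$
Berndtsson proved in \cite{B1} that its curvature $\Theta^E$ is semipositive
when $\omega\geq0$ on $\X$, and in \cite{B2} he found an exact formula for
$\Theta^E$. Our purpose is to give a simpler proof of that formula.

The statement involves the horizontal lift of $\partial/\partial t$, which
goes back to Siu and Schumacher, see \cite{Siu}, \cite{Sch}. This is the
unique $(1,0)$-field $V$ on $\X$ such that $dt(V)=1$ and the contraction
$\delta_V\theta$ vanishes on fibers. Thus
\begin{equation}\label{lift}
\delta_V\theta=c(\phi)\,d\bar t
\end{equation}
for some function $c(\phi)$. Take local coordinates $(t,z)$ and a local weight
$\varphi$, and write $V=\partial/\partial t+\sum a^j\partial/\partial z_j$.
With subscripts denoting derivatives, \eqref{lift} reads
\begin{equation}\label{coord}
\varphi_{t\bar k}+\sum_j a^j\varphi_{j\bar k}=0,\qquad
c(\phi)=\varphi_{t\bar t}+\sum_j a^j\varphi_{j\bar t}
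=\varphi_{t\bar t}-|\dbar_z\varphi_t|^2 .
\end{equation}
The restriction $k^\phi_t$ of $\dbar V$ to $X_t$ represents the
Kodaira-Spencer class $\K_t$. It sends $u\in E_t$ to the $\cL$-valued
$(n-1,1)$-form
$$
k_t^\phi.u=\sum\dbar_z a^j\wedge\delta_j u,
$$
where $\delta_j$ is contraction with $\partial/\partial z_j$. The following
is Theorem 1.2 of \cite{B2}.

\begin{thm}[Berndtsson]\label{main}
Let $u\in E_t$ and $\eta=k^\phi_t.u$. Then
\begin{equation}\label{formula}
\langle\Theta^Eu,u\rangle=\int_{X_t}c(\phi)|u|^2e^{-\phi}
+\langle(\Box'+1)^{-1}\eta,\eta\rangle,
\end{equation}
where $\Box'=\nabla'(\nabla')^*+(\nabla')^*\nabla'$ acts on $\cL$-valued
forms on $X_t$.
\end{thm}

As in \cite{B2}, the base has dimension one. Over a general base the
curvature tensor is obtained from \eqref{formula} by restricting to disks
and polarizing. The main conclusion that Berndtsson draws from the formula
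is strict positivity.

\begin{cor}[Berndtsson]\label{strict}
Suppose also that $\omega\geq0$ on $\X$ and that the fibers are connected.
If $\Theta^E$ is not strictly positive at $t$, then $c(\phi)$ and $\dbar V$
vanish at every point of $X_t$. In particular $\K_t=0$, and $\Theta^E=0$
at $t$.
\end{cor}

The proof in \cite{B2} first expresses the curvature as
$\int c(\phi)|u|^2e^{-\phi}+\|\eta\|^2-\|\mu\|^2$, for a certain $(n,0)$-form
$\mu$. This requires a local computation showing that $\eta$ is primitive.
Next $\mu$ is identified as the minimal solution of a $\dbar$-equation, and
is written in terms of the Green operator of the $\dbar$-Laplacian on
$(n,1)$-forms. The Kodaira-Nakano formula turns that operator into a
resolvent of $\Box'$. The resolvent is then commuted with $\nabla'$, and
\eqref{formula} appears after a cancellation. The theorem has since been
reproved and generalized, by Liu and Yang \cite{LY}, Naumann \cite{N},
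Berndtsson, P\u aun and Wang \cite{BPW}, and Choi and Schumacher \cite{CS}
among others; see also \cite{Sch} for K\"ahler-Einstein fibers. The proofs
known to us all pass through a computation of this kind, which is isolated in
\cite[Section 2]{BPW}.

We avoid that computation by keeping the sum $\sigma=\mu+\eta$ together. It
satisfies $\nabla\sigma=0$ on the fiber, and the term to be evaluated is
$-Q(\sigma,\sigma)$, where $Q$ is the wedge pairing of $n$-forms. Although
$\nabla^2\neq0$, Stokes' theorem still lets us change \emph{one} of the two
factors by a $\nabla$-exact form. The whole point is then the identity
\begin{equation}\label{key}
\sigma=(\Box'+1)^{-1}\eta+\nabla v,
\end{equation}
in which the first term is primitive. To prove it we solve one scalar Poisson
equation and use one K\"ahler identity. The $\dbar$-Laplacian, the
Kodaira-Nakano formula, the commutation of resolvents and the primitivity of
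$\eta$ are not needed, and the norm of $\mu$ is never computed.

Several ingredients are borrowed. Lemma \ref{variation} is Berndtsson's
differentiation of fiber integrals, with his choice of representative,
carried out with $\nabla$ instead of its two components. Removing $\mu$ by
means of an $(n-1,0)$-form $v$ is the device of \cite{B1}, used in \cite{B2}
for trivial $\cL$, and such corrections also occur in \cite{LY} and
\cite{CGP}. Primitivity is deduced from $\nabla^2=\theta$ as in
\cite[Section 2]{BPW}. What we have not seen elsewhere is \eqref{key}, and
its use in just one factor of $Q$.

Section 2 lists the textbook facts that we use. Theorem \ref{main} and its
corollary are proved in section 3. Section 4 shows that, for trivial $\cL$,
the same argument gives the formula of Griffiths.

\section{Background material}

All forms are smooth. For the facts from K\"ahler geometry, see
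\cite[Chapters VI and VII]{D}.

\subsection{Sections of $E$ and fiber integrals}

A holomorphic section $u$ of $E$ is the same thing as a holomorphic
$\cL$-valued $(n+1,0)$-form $U$. Locally $U=g\,dt\wedge dz$ and
$u_t=g(t,\cdot)\,dz$, where $dz=dz_1\wedge\dots\wedge dz_n$. As in any
hermitian holomorphic vector bundle, each element of $E_0$ extends to a local
holomorphic section $u$ whose covariant derivative vanishes at $0$. At $t=0$
we then have
\begin{equation}\label{normal}
\frac{\partial}{\partial t}\langle u,w\rangle=0
\quad\text{for all holomorphic $w$},\qquad
\langle\Theta^Eu,u\rangle=-\frac{\partial^2}{\partial t\partial\bar t}\|u\|^2 .
\end{equation}

For $\cL$-valued forms put $\{a,b\}=i^{n^2}a\wedge\bar b\,e^{-\phi}$. Both on
$\X$ and on the fibers,
\begin{equation}\label{leibniz}
\nabla^2a=\theta\wedge a,\qquad
d\{a,b\}=\{\nabla a,b\}+(-1)^{\deg a}\{a,\nabla b\}.
\end{equation}
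When $a$ and $b$ have degree $n$ we write
$$
Q(a,b)=\int_{X_t}\{a,b\}.
$$
Integration over fibers commutes with $d$. So, if $\alpha$ is a $2n$-form on
$\X$ and $d\alpha=dt\wedge\beta+d\bar t\wedge\gamma$, then
\begin{equation}\label{push}
\frac{\partial}{\partial t}\int_{X_t}\alpha=\int_{X_t}\beta,\qquad
\frac{\partial}{\partial\bar t}\int_{X_t}\alpha=\int_{X_t}\gamma .
\end{equation}
Note also that $dt\wedge a=0$ implies $a=dt\wedge\delta_Va$, so that $a$
vanishes on fibers.

\subsection{Forms on a fiber}

Let $\Lambda$ be the adjoint of multiplication by $\omega$ on $X_0$. We use
two facts of linear algebra. First, $\omega\wedge\Lambda a=a$ if $a$ has
bidegree $(n,1)$. Second, if an $(n-1,1)$-form $\xi$ is \emph{primitive},
meaning that $\omega\wedge\xi=0$, then
\begin{equation}\label{HR}
\Lambda\xi=0\qquad\text{and}\qquad
Q(\xi,b)=-\langle\xi,b\rangle\quad\text{for every $n$-form $b$}.
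\end{equation}
We also use the K\"ahler identity
\begin{equation}\label{kahler}
(\nabla')^*=i(\Lambda\dbar-\dbar\Lambda).
\end{equation}
An $(n,0)$-form $f$ has $\nabla'f=0$ and $\Lambda f=0$. Therefore
\begin{equation}\label{top}
(\nabla')^*f=i\Lambda\dbar f,\qquad
\theta\wedge(\nabla')^*f=\dbar f=\nabla f .
\end{equation}

Finally, $\Box'$ is elliptic, selfadjoint and nonnegative. Hence $\Box'+1$ is
invertible, and the range of $\Box'$ is the orthogonal complement of its
kernel. In bidegree $(n,0)$ the kernel is $E_0$, by \eqref{top}. Thus
$\Box'f=\mu$ is solvable for every $(n,0)$-form $\mu$ orthogonal to $E_0$.

\section{The twisted case}

It is enough to prove Theorem \ref{main} at $t=0$. We begin by
differentiating.

\begin{lma}\label{variation}
Let $u\in E_0$ and $\eta=k_0^\phi.u$. There is an $(n,0)$-form $\mu$ on
$X_0$, orthogonal to $E_0$, such that $\sigma=\mu+\eta$ satisfies
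$\nabla\sigma=0$ on $X_0$ and
\begin{equation}\label{second}
\langle\Theta^Eu,u\rangle=\int_{X_0}c(\phi)|u|^2e^{-\phi}-Q(\sigma,\sigma).
\end{equation}
\end{lma}

\begin{proof}
Extend $u$ to a section as in \eqref{normal}, and put $\bu=\delta_VU$. Then
$U=dt\wedge\bu$, and $\bu$ restricts to $u_t$ on $X_t$. Since $\nabla U=0$ we
have $dt\wedge\nabla\bu=0$, so
$$
\nabla\bu=dt\wedge\sigma,\qquad\text{where }\sigma:=\delta_V\nabla\bu .
$$
The components of $\sigma$ have bidegrees $(n,0)$ and $(n-1,1)$. Call the
first one $\mu$. The second restricts to $\eta$ on $X_0$, because locally
$$
\bu=g\,dz-dt\wedge\sum a^j\delta_j(g\,dz),\qquad
\dbar\bu=dt\wedge\sum\dbar a^j\wedge\delta_j(g\,dz).
$$

The form $\theta\wedge U$ has bidegree $(n+2,1)$, so it is zero. Contracting
it with $V$ and using \eqref{lift}, we get
\begin{equation}\label{contract}
\theta\wedge\bu=c(\phi)\,dt\wedge d\bar t\wedge\bu .
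\end{equation}
The left hand side is $\nabla^2\bu=-dt\wedge\nabla\sigma$. Hence
\begin{equation}\label{closed}
\nabla\sigma\equiv-c(\phi)\,d\bar t\wedge\bu \pmod{dt},
\end{equation}
and in particular $\nabla\sigma=0$ on fibers.

Let $w$ be another holomorphic section, with $\bw$ defined like $\bu$ and
$\nabla\bw=dt\wedge\tau$. By \eqref{leibniz} and \eqref{closed},
\begin{align*}
d\{\bu,\bw\}&=dt\wedge\{\sigma,\bw\}+d\bar t\wedge\{\bu,\tau\},\\
d\{\sigma,\bu\}&\equiv
d\bar t\wedge\bigl(\{\sigma,\sigma\}-c(\phi)\{\bu,\bu\}\bigr)\pmod{dt}.
\end{align*}
So \eqref{push} gives
$$
\frac{\partial}{\partial t}\langle u,w\rangle=Q(\sigma,w)=\langle\mu,w\rangle,
\qquad
\frac{\partial}{\partial\bar t}Q(\sigma,u)
=Q(\sigma,\sigma)-\int_{X_t}c(\phi)|u|^2e^{-\phi}.
$$
By \eqref{normal}, the first equation shows that $\mu$ is orthogonal to $E_0$.
Taking $w=u$ in it, we see that the second equation computes
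$\partial^2\|u\|^2/\partial t\partial\bar t$, and \eqref{second} follows.
\end{proof}

From now on we work on $X_0$ only.

\begin{lma}\label{resolvent}
There is an $(n-1,0)$-form $v$ such that $\xi=\sigma-\nabla v$ is a primitive
$(n-1,1)$-form and $(\Box'+1)\xi=\eta$.
\end{lma}

\begin{proof}
Let $f$ be an $(n,0)$-form with $\Box'f=\mu$, and put $v=(\nabla')^*f$. Then
$\nabla'v=\mu$, so
$$
\xi=\sigma-\nabla v=\eta-\dbar v
$$
has bidegree $(n-1,1)$. Since $\nabla\sigma=0$, \eqref{top} gives
\begin{equation}\label{xi}
\nabla\xi=-\theta\wedge v=-\nabla f .
\end{equation}
Applying $\nabla$ once more we get $\theta\wedge\xi=-\theta\wedge f=0$, so
$\xi$ is primitive. Comparing bidegrees in \eqref{xi} we get $\dbar\xi=0$ and
$\nabla'\xi=-\dbar f$. As $\dbar\xi$ and $\Lambda\xi$ both vanish,
\eqref{kahler} shows that $(\nabla')^*\xi=0$. Hence, by \eqref{kahler} and
\eqref{top},
\[
\Box'\xi=-(\nabla')^*\dbar f=\dbar(i\Lambda\dbar f)=\dbar v=\eta-\xi .
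\qedhere
\]
\end{proof}

Because $\nabla\sigma=0$, the form $\{\nabla v,\sigma\}=d\{v,\sigma\}$ has
integral zero. Together with \eqref{HR} this yields
$$
-Q(\sigma,\sigma)=-Q(\xi,\sigma)=\langle\xi,\eta\rangle
=\langle(\Box'+1)^{-1}\eta,\eta\rangle .
$$
In view of \eqref{second}, Theorem \ref{main} is proved. \qed

\subsection{Strict positivity}

We deduce Corollary \ref{strict} along the lines of \cite{B2}. If
$\omega\geq0$ then $c(\phi)=\theta(V,\bar V)\geq0$. The operator
$(\Box'+1)^{-1}$ is positive and injective. So if
$\langle\Theta^Eu,u\rangle\leq0$ for some $u\neq0$ in $E_t$, then
\eqref{formula} forces $c(\phi)u=0$ and $k^\phi_t.u=0$ on $X_t$.

The set where $u\neq0$ is dense in $X_t$, and the forms $\delta_ju$ are
linearly independent there. Hence $c(\phi)=0$ and $\dbar_za^j=0$ on all of
$X_t$. This gives $\K_t=0$ and, by \eqref{formula}, $\Theta^E=0$ at $t$.

It remains to treat the $\bar t$-derivative of $V$. Differentiate the first
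equation in \eqref{coord} with respect to $\bar t$ and the second with respect
to $\bar z_k$. Subtraction gives
$$
\sum_j a^j_{\bar t}\,\varphi_{j\bar k}
=\sum_j a^j_{\bar k}\,\varphi_{j\bar t}-c(\phi)_{\bar k}.
$$
The right hand side vanishes on $X_t$, and $(\varphi_{j\bar k})$ is
invertible. Thus $a^j_{\bar t}=0$ on $X_t$ as well. \qed

\section{The untwisted case}

Now let $\cL$ be trivial and $\phi=0$, so that $\nabla=d$, and suppose that
$\X$ has a K\"ahler form $\omega$. The Hodge numbers of the fibers are
constant, so $E$ is again a vector bundle. The formula of Griffiths \cite{G},
which is Theorem 1.1 of \cite{B2}, says that
\begin{equation}\label{griffiths}
\langle\Theta^Eu,u\rangle=\|\K_t.u\|^2,
\end{equation}
where a cohomology class is measured by its harmonic representative.

To obtain it, put $\theta=-i\omega$ and define $V$, and a function $c$ in
place of $c(\phi)$, by \eqref{lift}. The only change in section 2 is that
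now $\nabla^2=0$. The proof of Lemma \ref{variation} therefore gives
$d\sigma\equiv0$ modulo $dt$, and
$$
\langle\Theta^Eu,u\rangle=-Q(\sigma,\sigma).
$$
Equation \eqref{contract} still holds. Its exterior derivative is
$$
dt\wedge(\theta\wedge\sigma+dc\wedge d\bar t\wedge\bu)=0,
$$
so $\theta\wedge\sigma=0$ on fibers. Define $f$, $v$ and
$\xi=\sigma-dv=\eta-\dbar v$ as in the proof of Lemma \ref{resolvent}. On
$X_0$ we have, by \eqref{top},
$$
d\xi=0,\qquad \theta\wedge\xi=-d(\theta\wedge v)=-d(df)=0 .
$$
So $\xi$ is closed, primitive and of bidegree $(n-1,1)$. By \eqref{kahler} it
is harmonic, and it represents $[\eta]=\K_0.u$. Stokes' theorem and
\eqref{HR} give $-Q(\sigma,\sigma)=-Q(\xi,\xi)=\|\xi\|^2$, which is
\eqref{griffiths}.

\bigskip

\noindent{\bf Remark:} In both cases $\sigma$ is replaced by a primitive
$(n-1,1)$-form that differs from it by a $\nabla$-exact form. This form is the
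harmonic part of $\eta$ when $\cL$ is trivial, and it is $(\Box'+1)^{-1}\eta$
when $\cL$ is positive on the fibers. \qed

\end{document}
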